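# Kříž sets inside the squares, the shifted primes and other sets of recurrence

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a set $S$ of positive integers, join two integers if their difference lies in $S$. Then $S$ is a set of topological recurrence if this graph has infinite chromatic number, and a set of measurable recurrence if it has no independent set of positive density. Kříž constructed a set with the first property but not the second. A problem of Griesmer asks whether such a separation can be found inside any prescribed set of recurrence.

We show that it can be found inside the squares, the shifted primes, the values of any intersective polynomial, and every set with positive density in all Bohr sets. The independent set can have any density below $1/2$, which is optimal, and one independent set serves all the polynomial and prime examples at once.

We also extend Griesmer's theorem on infinite difference sets, replacing the infinite clique by a lacunary set of vertices with infinite fractional chromatic number. We do not settle the problem for an arbitrary set of recurrence.

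The proofs transfer Kneser graphs to the given set, in one case through a Kronecker factor and in the other by a counting argument.

## 1 Introduction

A theorem of Furstenberg [2] and Sárközy [15] states that every set of integers of positive density contains two elements that differ by a nonzero square. In particular, every finite coloring of the integers has a monochromatic pair with such a difference. We ask whether these two statements can be separated by discarding some of the squares, and we ask the same for other sets of differences.

For $S\subseteq\mathbb N=\{1,2,\dots\}$, let $G_S$ be the graph on $\mathbb Z$ in which $x$ and $y$ are adjacent if $|x-y|\in S$. Let $\chi(S)$ be its chromatic number. A set *avoids* $S$ if it is independent in $G_S$. Define
$$\rho(S):=\max \Pr[0\in I],$$
where $I$ ranges over the shift-invariant random subsets of $\mathbb Z$ that avoid $S$.

By compactness the maximum is attained, and $\rho(\bigcup_j F_j)=\lim_j\rho(F_j)$ for every increasing sequence $F_j$. By the ergodic theorem, some set of density at least $\rho(S)$ avoids $S$. By Furstenberg's correspondence principle, no set of larger upper density does. For nonempty $S$ we therefore have
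$$\frac1{\chi(S)}\le\rho(S)\le\frac12 .$$

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $0$. A *Bohr set* is a set of the form $\{n\in\mathbb Z:\|n\gamma\|<r\text{ for all }\gamma\in\Gamma_0\}$, where $r>0$ and $\Gamma_0\subset\mathbb T$ is a finite set of *frequencies*. The set $S$ is a set of

- *measurable recurrence* if $\rho(S)=0$,
- *topological recurrence* if $\chi(S)=\infty$,
- *Bohr recurrence* if it meets every Bohr set.

Each property implies the next. Kříž [8] showed that the first implication cannot be reversed. We call $R$ a *Kříž set* if $\chi(R)=\infty$ and $\rho(R)>0$.

Griesmer [3, Problem 10.1] posed the problem of showing that every set of Bohr recurrence has a subset that is a set of Bohr recurrence but not of measurable recurrence. Only sets of measurable recurrence need be considered. For such a set, any Kříž subset gives a solution, with topological recurrence in place of Bohr recurrence.

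### 1.1 Our Results

For a finitely supported probability measure $\nu$ on $\mathbb Z$, put $\hat\nu(\theta)=\sum_s\nu(s)e(s\theta)$. We call $S\subseteq\mathbb N$ *diffuse* if there is a countable subgroup $\Gamma\le\mathbb T$ with the following property. For every Bohr set $B$ with frequencies in $\Gamma$, there are finitely supported probability measures $\nu_1,\nu_2,\dots$ on $S\cap B$ such that
$$\hat\nu_j(\theta)\to0\qquad\text{for every }\theta\in\mathbb T\setminus\Gamma. \tag{1}$$
Equidistribution of this kind underlies the classical proofs of recurrence. Our first result shows that it also forces a Kříž subset.

**Theorem 1.1.** *Let $S_1,S_2,\dots$ be diffuse sets and let $\varepsilon>0$. There is a set $R\subseteq\mathbb N$ such that $\rho(R)\ge\frac12-\varepsilon$ and $\chi(R\cap S_i)=\infty$ for every $i$. In particular, every diffuse set contains a Kříž set.*

An *intersective polynomial* is a nonconstant $p\in\mathbb Z[x]$ that has a root modulo every $m\in\mathbb N$. We assume that its leading coefficient is positive. It is *prime-intersective* if the root can always be chosen coprime to $m$. For example, $x^2$ is intersective, and $x-1$ and $x+1$ are prime-intersective.

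**Theorem 1.2.** *For every $\varepsilon>0$ there is a set $A\subseteq\mathbb Z$ of density at least $\frac12-\varepsilon$ such that the following hold for every finite coloring of $\mathbb Z$.*

1. *For every intersective $p$, there are integers $x<y$ of the same color such that $y-x=p(n)$ for some $n\in\mathbb N$, and $y-x\notin A-A$.*
2. *For every prime-intersective $p$, the same holds with $n$ prime.*

Thus there are Kříž sets consisting of squares, and Kříž sets consisting of numbers $q-1$ with $q$ prime. Theorem 1.1 also applies under a density assumption alone.

**Theorem 1.3.** *If $S\cap B$ has positive upper Banach density for every Bohr set $B$, then $S$ is diffuse, and hence contains a Kříž set.*

Some sets of recurrence are far from diffuse, and for these we use a different method. A set of positive integers $a_1<a_2<\cdots$ is *$\lambda$-lacunary* if $a_{i+1}\ge\lambda a_i$ for all $i$. Write $\chi_f$ for the fractional chromatic number.

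**Theorem 1.4.** *Let $S\subseteq\mathbb N$ and $\lambda>1$. Suppose that the subgraphs of $G_S$ induced on finite $\lambda$-lacunary sets have unbounded fractional chromatic number. Then for every $\varepsilon>0$, the set $S$ contains a Kříž set $R$ with $\rho(R)\ge\frac12-\varepsilon$.*

For example, place any graph with infinite fractional chromatic number on the vertices $10,10^2,10^3,\dots$, and let $S$ be the set of lengths of its edges. If the graph is triangle-free, then so is $G_S$. This $S$ is not diffuse. Indeed, each of the uncountably many $\theta$ whose decimal digits lie in $\{0,1\}$ satisfies $\|s\theta\|\le1/9$ for all $s\in S$.

### 1.2 Related Work

Kříž's construction [8] rests on Lovász's theorem on Kneser graphs [9]. Griesmer [4] gave an exposition of it and proved that $E-E$ contains a Kříž set for every infinite $E\subseteq\mathbb Z$. This is the closest earlier result. It is the case of Theorem 1.4 in which $G_S$ contains an infinite clique. It does not apply to the squares, since a fixed positive integer is a difference of two squares in only finitely many ways.

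In [3], Griesmer solved his problem for sets that are dense in the Bohr topology. The squares and the shifted primes are not dense in that topology. In [5] he constructed a set of 2-recurrence whose squares do not form a set of measurable recurrence. The conclusion for the squares in Theorem 1.2 concerns arbitrary finite colorings, and to our knowledge it is new.

Section 2 contains versions of the two steps in the construction of Kříž and Ruzsa, as presented in [4]. The new arguments are in Section 3. Condition (1) is in the spirit of the criterion of Kamae and Mendès France [6], and the splitting of correlations in Section 3.1 follows Furstenberg [2]. Section 3.2 combines random labelings, as in sparse incomparability arguments [12], with the fingerprint method of Kleitman and Winston [7]. The device of ordering vertices by weight and passing to an initial segment is due to Mohar and Wu [11].

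## 2 From finite pieces to Kříž sets

We first reduce the problem to one in which the number of colors is fixed.

**Definition (Rich set).** A set $S\subseteq\mathbb N$ is *rich* if for every $t\in\mathbb N$ and $\eta<\frac12$ it has a subset $S'$ with $\chi(S')>t$ and $\rho(S')>\eta$.

The subsets $S'$ will be cut out by the following construction.

**Lemma 2.1.** *For every $t\in\mathbb N$ and $\eta<\frac12$ there are $d\in\mathbb N$, an open set $Q=-Q\subseteq\mathbb T^d$, and a finite graph $K$ with $V(K)\subset\mathbb T^d$, such that:*

1. *$\chi(K)>t$, and $v-w\in Q$ for every edge $vw$ of $K$;*
2. *$\rho(\{n\in\mathbb N:n\alpha\in Q\})>\eta$ for every $\alpha\in\mathbb T^d$.*

*Proof.* Let $d=2\ell+t$, with $\ell$ large, and put
$$Q=\Big\{q\in\mathbb T^d:\ \sum_{a=1}^d|1+e(q_a)|<2t+2\Big\}.$$
Let $K$ be the Kneser graph, whose vertices are the $\ell$-subsets of $[d]$ and whose edges join disjoint sets. By Lovász's theorem [9], $\chi(K)=d-2\ell+2=t+2$. Identify a vertex $L$ with $\frac12\mathbf 1_L\in\mathbb T^d$. The difference of two adjacent vertices has $2\ell$ coordinates equal to $\frac12$ and $t$ coordinates equal to $0$, so it lies in $Q$.

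For the second part, let $h(u)=\sum_a\cos 2\pi u_a$ and $P=\{u\in\mathbb T^d:h(u)>t+1\}$. For $q\in Q$,
$$h(u)+h(u+q)=\operatorname{Re}\sum_a e(u_a)\big(1+e(q_a)\big)<2t+2,$$
so $u$ and $u+q$ cannot both lie in $P$. By the central limit theorem, the Haar measure of $P$ exceeds $\eta$ when $\ell$ is large. For a uniform $\omega\in\mathbb T^d$, the random set $\{n:\omega+n\alpha\in P\}$ is shift-invariant. It avoids $\{n\in\mathbb N:n\alpha\in Q\}$ and contains $0$ with probability greater than $\eta$. ∎

Throughout the paper we write
$$S(\alpha):=\{s\in S:s\alpha\in Q\}.$$
To prove that $S$ is rich, it suffices to find, for each $t$ and $\eta$, some $\alpha$ with $\chi(S(\alpha))>t$.

The next lemma combines two pieces. It loses very little when $\rho(F')$ is close to $\frac12$.

**Lemma 2.2.** *Let $F\subset\mathbb N$ be finite and nonempty, and let $0<\delta<\rho(F)$. There is $m\in\mathbb N$ such that every nonempty $F'\subseteq m\mathbb N$ satisfies $\rho(F\cup F')\ge2\delta\rho(F')$.*

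*Proof.* Let $M=\max F$, and choose $m$ with $(m-2M)\rho(F)>\delta m$. By averaging, some set of integers $B\subseteq[0,m-2M)$ avoids $F$ and has $|B|>\delta m$. Fix $f\in F$ and let $B'=B+f$. Then $B'$ avoids $F$, is disjoint from $B$, and lies in $[0,m-M)$.

Let $I$ be a random set attaining $\rho(F')$, and let $J=\{j:mj\in I\}$. This set is shift-invariant, avoids $F'/m$, and contains $0$ with probability $\rho(F')$. Fix $f'\in F'/m$ and let $J'=J+f'$, which is disjoint from $J$. Put
$$A=(B+mJ)\cup(B'+mJ').$$

We claim that $A$ avoids $F\cup F'$. Suppose that $x=b+mj$ and $x+s$ both lie in $A$, where $0\le b<m-M$.

- If $s\in F$, then $b+s<m$, so the two numbers have the same quotient $j$. As $J\cap J'=\emptyset$, the remainders $b$ and $b+s$ both lie in $B$ or both lie in $B'$. This is impossible.
- If $s\in F'$, the two numbers have the same remainder $b$. As $B\cap B'=\emptyset$, the quotients $j$ and $j+s/m$ both lie in $J$ or both lie in $J'$. This is also impossible.

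The law of $A$ is invariant under the shift by $m$. Translating $A$ by an independent uniform element of $\{0,\dots,m-1\}$ gives a shift-invariant set that contains $0$ with probability $2|B|\rho(F')/m$. ∎

**Proposition 2.3.** *Let $S_1,S_2,\dots$ be rich and let $\varepsilon>0$. There is $R\subseteq\bigcup_iS_i$ such that $\rho(R)\ge\frac12-\varepsilon$ and $\chi(R\cap S_i)=\infty$ for every $i$.*

*Proof.* Assume $\varepsilon<\frac12$, and let $i(1),i(2),\dots$ take every positive integer value infinitely often. We construct finite sets $F_1\subseteq F_2\subseteq\cdots$ in $\bigcup_iS_i$ such that
$$\rho(F_j)>\tfrac12-\varepsilon\qquad\text{and}\qquad\chi(F_j\cap S_{i(j)})>j .$$
By the de Bruijn–Erdős theorem [1], a set with chromatic number greater than $j$ has a finite subset with the same property. Together with richness, this provides $F_1$.

Given $F_{j-1}$, choose $\delta$ with $\frac12-\varepsilon<\delta<\rho(F_{j-1})$, and take $m$ from Lemma 2.2. Choose $\eta<\frac12$ with $2\delta\eta>\frac12-\varepsilon$. There is $S'\subseteq S_{i(j)}$ with $\chi(S')>jm$ and $\rho(S')>\eta$.

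A proper coloring for $S'\cap m\mathbb N$, refined by the residue modulo $m$, is a proper coloring for $S'$. Hence $\chi(S'\cap m\mathbb N)>j$. Take a finite $F'\subseteq S'\cap m\mathbb N$ with $\chi(F')>j$, and put $F_j=F_{j-1}\cup F'$. By Lemma 2.2, $\rho(F_j)\ge2\delta\eta>\frac12-\varepsilon$.

The set $R=\bigcup_jF_j$ has the required properties. ∎

## 3 Two sources of rich sets

Throughout this section, fix $t$ and $\eta$, and let $d$, $Q$ and $K$ be given by Lemma 2.1. In both arguments we turn a $t$-coloring of $G_{S(\alpha)}$ into a $t$-coloring of $K$, which does not exist.

### 3.1 Proof of Theorem 1.1

Let $S$ be diffuse, with countable group $\Gamma$. Choose $\alpha\in\mathbb T^d$ such that
$$k\cdot\alpha\notin\Gamma\qquad\text{for every }k\in\mathbb Z^d\setminus\{0\}. \tag{2}$$
Almost every $\alpha$ satisfies (2). We show that $\chi(S(\alpha))>t$. Suppose to the contrary that $G_{S(\alpha)}$ is $t$-colorable.

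Let $\widehat\Gamma=\operatorname{Hom}(\Gamma,\mathbb T)$ be the dual of the discrete group $\Gamma$. It is compact and metrizable. Let $\zeta\in\widehat\Gamma$ be the inclusion of $\Gamma$ in $\mathbb T$, and put
$$Y=\mathbb T^d\times\widehat\Gamma,\qquad y_0=(\alpha,\zeta).$$
The characters of $Y$ are indexed by the pairs $(k,\gamma)\in\mathbb Z^d\times\Gamma$, and the character $(k,\gamma)$ takes the value $e(k\cdot\alpha+\gamma)$ at $y_0$. By (2), no nontrivial character equals $1$ at $y_0$. Hence Haar measure is the only probability measure on $Y$ invariant under the rotation by $y_0$.

Let $X\subseteq[t]^{\mathbb Z}\times Y$ consist of the pairs $(c,y)$ in which $c$ is a proper coloring of $G_{S(\alpha)}$. This is a nonempty compact set. It is invariant under the map $T$ that shifts $c$ and adds $y_0$ to $y$. Fix an ergodic $T$-invariant probability measure $\mu$ on $X$. Its marginal on $Y$ is Haar measure. The sets $A_i=\{(c,y)\in X:c(0)=i\}$ partition $X$, and
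$$\mu(A_i\cap T^{-s}A_i)=0\qquad\text{for all }s\in S(\alpha). \tag{3}$$

Let $f_i:Y\to[0,1]$ be the conditional expectation of $1_{A_i}$ given $y$, so that $\sum_if_i=1$ almost everywhere. Define the continuous nonnegative function
$$\Phi_i(y)=\int_Yf_i(x)f_i(x+y)\,dx .$$
Let $\sigma_i$ be the spectral measure of $g_i=1_{A_i}-f_i$. The subspace $L^2(Y)\subseteq L^2(\mu)$ is invariant and $g_i$ is orthogonal to it. Thus, for every $s\in\mathbb Z$,
$$\mu(A_i\cap T^{-s}A_i)=\Phi_i(s\alpha,s\zeta)+\hat\sigma_i(s),\qquad \hat\sigma_i(s)=\int_{\mathbb T}e(s\theta)\,d\sigma_i(\theta). \tag{4}$$

**Claim 3.1.** *Let $\nu_j$ satisfy (1), and let $\psi$ be continuous on $\mathbb T^d$. Then*
$$\sum_s\nu_j(s)\psi(s\alpha)\to\int_{\mathbb T^d}\psi\qquad\text{and}\qquad\sum_s\nu_j(s)\psi(s\alpha)\hat\sigma_i(s)\to0 .$$

*Proof.* Since $|\hat\sigma_i|\le1$, uniform approximation reduces both statements to the case $\psi(u)=e(k\cdot u)$. The first then follows from (1) and (2).

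For the second, let $\Gamma'=\{k'\cdot\alpha+\gamma:k'\in\mathbb Z^d,\ \gamma\in\Gamma\}$, a countable group. For $\theta\in\Gamma'$, some character of $Y$ is an eigenfunction of $T$ with eigenvalue $e(\theta)$. By ergodicity it spans the whole eigenspace. As $g_i$ is orthogonal to it, $\sigma_i(\{\theta\})=0$. Therefore $\sigma_i(\Gamma')=0$.

The sum in question equals $\int\hat\nu_j(\theta+k\cdot\alpha)\,d\sigma_i(\theta)$. For $\theta\notin\Gamma'$ we have $\theta+k\cdot\alpha\notin\Gamma$, so the integrand tends to $0$ by (1). Dominated convergence completes the proof. ∎

**Claim 3.2.** *$\Phi_i(q,0)=0$ for every $q\in Q$ and $i\in[t]$.*

*Proof.* Suppose not. By continuity there are $b>0$, a nonempty open set $Q_0\subseteq Q$, and a neighborhood $W$ of $0$ in $\widehat\Gamma$, such that $\Phi_i\ge b$ on $Q_0\times W$. The set $\{n:n\zeta\in W\}$ contains a Bohr set $B$ with frequencies in $\Gamma$. Take measures $\nu_j$ on $S\cap B$ satisfying (1), and a continuous $\psi\ge0$ that is supported in $Q_0$ and has positive integral.

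If $\nu_j(s)\psi(s\alpha)\ne0$, then $s\in S(\alpha)$ and $(s\alpha,s\zeta)\in Q_0\times W$. By (3) and (4),
$$0=\sum_s\nu_j(s)\psi(s\alpha)\,\mu(A_i\cap T^{-s}A_i)\ \ge\ b\sum_s\nu_j(s)\psi(s\alpha)+\sum_s\nu_j(s)\psi(s\alpha)\hat\sigma_i(s).$$
By Claim 3.1 the right-hand side tends to $b\int\psi>0$, a contradiction. ∎

We now color $K$. For every edge $vw$ of $K$ and every $i\in[t]$, Claim 3.2 gives
$$\int_Yf_i\big(y+(v,0)\big)\,f_i\big(y+(w,0)\big)\,dy=\Phi_i(w-v,0)=0 .$$
Since $K$ is finite, there is a point $y$ at which all these integrands vanish and at which $\sum_if_i(y+(v,0))=1$ for every vertex $v$. Give $v$ any color $i$ with $f_i(y+(v,0))>0$. This is a proper $t$-coloring of $K$, contrary to Lemma 2.1.

Hence every diffuse set is rich, and Theorem 1.1 follows from Proposition 2.3. ∎

### 3.2 Proof of Theorem 1.4

On a sufficiently lacunary set of vertices, the values of a character can be prescribed almost independently. We first determine what independent values achieve in an arbitrary graph.

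For a graph $G$ and a labeling $\varphi:V(G)\to V(K)$, let $G_\varphi$ be the spanning subgraph consisting of the edges $uv$ of $G$ for which $\varphi(u)\varphi(v)$ is an edge of $K$.

**Lemma 3.3.** *Let $K$ be any finite graph with $\chi(K)>t$. There is $C=C(K,t)$ such that every finite graph $G$ with $\chi_f(G)>C$ has a labeling $\varphi$ with $\chi(G_\varphi)>t$.*

*Proof.* Let $r=|V(K)|$. Let $\tau>0$ be a small constant depending only on $r$ and $t$, and put $C=rt/\tau$. By linear programming duality, there are nonnegative vertex weights $w$ such that every independent set of $G$ has weight less than $w(V)/C$, where $V=V(G)$. Order the vertices so that $w(v_1)\ge\dots\ge w(v_n)$, and let $V_m=\{v_1,\dots,v_m\}$.

Suppose that $\varphi$ is a labeling and $c$ is a proper $t$-coloring of $G_\varphi$. Call $(\varphi(v),c(v))$ the *type* of $v$. Scan the vertices in order, and put $v$ in a set $F$ unless it already has a $G$-neighbor in $F$ of the same type. Then $F$ is a union of $rt$ independent sets of $G$, so $w(F)<\tau w(V)$.

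Setting $w(v_{n+1})=0$, every $U\subseteq V$ satisfies
$$w(U)=\sum_{m=1}^n\big(w(v_m)-w(v_{m+1})\big)\,|U\cap V_m| .$$
Comparing $U=F$ with $U=V$, we find an $m$ with $|F\cap V_m|\le\tau m$. Since $v_1\in F$, we have $m\ge1/\tau$.

The *fingerprint* of $(\varphi,c)$ consists of $m$, the set $F_m=F\cap V_m$, and the types of the vertices of $F_m$. For $v\in V_m\setminus F_m$, let $L_v$ be the set of types of the $G$-neighbors of $v$ in $F_m$. Call a label $x\in V(K)$ *admissible* at $v$ if there is a color $a$ such that
$$(x,a)\in L_v\qquad\text{and}\qquad(x',a)\notin L_v\ \text{ for every neighbor }x'\text{ of }x\text{ in }K .$$
Admissibility depends only on the fingerprint. It has two further properties.

- The label $\varphi(v)$ is admissible at $v$, with $a=c(v)$. The first condition holds because $v$ was not put in $F$. The second holds because $c$ is a proper coloring of $G_\varphi$.
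- Some label is not admissible at $v$. Otherwise, assigning to each $x$ a color $a$ as above would give a proper $t$-coloring of $K$.

Now choose $\varphi$ uniformly at random. If $G_\varphi$ is $t$-colorable, then for some fingerprint, $\varphi(v)$ is admissible at every $v\in V_m\setminus F_m$. For a fixed fingerprint this event has probability at most $(1-1/r)^{(1-\tau)m}$. The number of fingerprints with a given $m$ is at most
$$\sum_{j\le\tau m}\binom mj(rt)^j\le\Big(\frac{ert}{\tau}\Big)^{\tau m}.$$
Consequently,
$$\Pr[\chi(G_\varphi)\le t]\le\sum_{m\ge1/\tau}\left[\Big(\frac{ert}{\tau}\Big)^{\tau}\Big(1-\frac1r\Big)^{1-\tau}\right]^m .$$
As $\tau\to0$, the bracket tends to $1-1/r$. For small $\tau$ the sum is therefore at most $2r\,(1-\frac1{2r})^{1/\tau}<1$. ∎

We also need a standard interpolation fact.

**Claim 3.4.** *Let $L\ge2$, let $a_1<\dots<a_n$ be $L$-lacunary, and let $z_1,\dots,z_n\in\mathbb T$. There is $\theta\in\mathbb T$ with $\|a_i\theta-z_i\|\le1/L$ for all $i$.*

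*Proof.* Choose reals $\theta_i$ successively so that $a_i\theta_i=z_i$ in $\mathbb T$ and $|\theta_{i+1}-\theta_i|\le1/(2a_{i+1})$. Put $\theta=\theta_n$. Then $a_i|\theta-\theta_i|\le\frac12\sum_{j\ge1}L^{-j}\le1/L$. ∎

Let $S$ satisfy the hypothesis of Theorem 1.4, and take $C$ from Lemma 3.3. Since $Q$ is open and $K$ is finite, there is $L\ge2$ such that $u-u'\in Q$ whenever $u$ and $u'$ are within $1/L$, in every coordinate, of the two ends of an edge of $K$. Choose $b\in\mathbb N$ with $\lambda^b\ge L$.

Some finite $\lambda$-lacunary set induces a subgraph of $G_S$ with fractional chromatic number greater than $bC$. Split this set into $b$ subsequences according to the index modulo $b$. Each of them is $L$-lacunary. The fractional chromatic number is subadditive over vertex partitions, so one of them, say $E$, induces a graph $G$ with $\chi_f(G)>C$.

Lemma 3.3 gives $\varphi:E\to V(K)\subset\mathbb T^d$ with $\chi(G_\varphi)>t$. Applying Claim 3.4 in each coordinate, we obtain $\alpha\in\mathbb T^d$ such that $a\alpha$ is within $1/L$ of $\varphi(a)$, in every coordinate, for every $a\in E$. If $aa'$ is an edge of $G_\varphi$, then $|a-a'|\in S$ and $|a-a'|\alpha\in Q$. Thus $G_\varphi$ is a subgraph of $G_{S(\alpha)}$, and $\chi(S(\alpha))>t$.

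Hence $S$ is rich, and Theorem 1.4 follows from Proposition 2.3. ∎

### 3.3 Applications to polynomials, primes and dense sets

We use the following equidistribution theorems. Let $P$ be a real polynomial with an irrational coefficient other than its constant term. Then the averages of $e(P(n))$ tend to $0$, both over the integers $1\le n\le N$ (Weyl [17]) and over the primes $n\le N$ (Vinogradov in the linear case, and Rhin [14] in general).

*Proof of Theorem 1.2.* Take $\Gamma=\mathbb Q/\mathbb Z$. Every Bohr set with frequencies in $\Gamma$ contains $m\mathbb Z$ for some $m$.

Let $p$ be intersective, and let $r$ be a root of $p$ modulo $m$. Let $\nu_j$ be the law of $p(n)$, where $n$ is uniform among the first $j$ positive integers with $n\equiv r\pmod m$ and $p(n)>0$. These measures are supported on $m\mathbb N$. For irrational $\theta$, the polynomial $\theta p(r+mx)$ has an irrational leading coefficient, so $\hat\nu_j(\theta)\to0$. Hence the positive values of $p$ on $\mathbb N$ form a diffuse set.

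If $p$ is prime-intersective, choose $r$ coprime to $m$ and let $n$ run over primes instead. The primes congruent to $r$ have positive relative density among all primes, and
$$1_{n\equiv r\ (\mathrm{mod}\ m)}\;e(\theta p(n))=\frac1m\sum_{a=0}^{m-1}e\Big(\theta p(n)+\frac{a(n-r)}m\Big).$$
For irrational $\theta$, each polynomial on the right has an irrational leading coefficient, so again $\hat\nu_j(\theta)\to0$. Hence the positive values of $p$ at the primes form a diffuse set.

There are countably many polynomials. Apply Theorem 1.1 to all these sets together, and let $A$ be a set of density at least $\frac12-\varepsilon$ that avoids the resulting set $R$. Each of the sets meets $R$ in a set of infinite chromatic number, which is the assertion of the theorem. ∎

*Proof of Theorem 1.3.* Fix a Bohr set $B$. Since $S\cap B$ has positive upper Banach density, the orbit closure of $1_{S\cap B}$ in $\{0,1\}^{\mathbb Z}$ carries an ergodic measure under which $x_0=1$ has positive probability. Let $\Lambda_B\le\mathbb T$ be the countable group of eigenvalues of this system.

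By the ergodic theorem and the Wiener–Wintner theorem [18], there is a point $x$ in the orbit closure such that $\frac1N\sum_{n=1}^Nx_n$ has a positive limit and
$$\frac1N\sum_{n=1}^Nx_ne(n\theta)\to0\qquad\text{for every }\theta\notin\Lambda_B .$$
For each $N$, some translate of $\{n\in[N]:x_n=1\}$ lies in $S\cap B$. For large $N$, let $\nu_N$ be the uniform measure on that translate. Translation does not change $|\hat\nu_N|$, so $\hat\nu_N(\theta)\to0$ for all $\theta\notin\Lambda_B$.

It remains to choose one group for all the relevant Bohr sets. Let $\Gamma^{(0)}=\{0\}$. Let $\Gamma^{(k+1)}$ be generated by $\Gamma^{(k)}$ and the groups $\Lambda_B$, where $B$ ranges over the Bohr sets with rational radius and frequencies in $\Gamma^{(k)}$. The union $\Gamma$ of these groups is countable. Every Bohr set with frequencies in $\Gamma$ contains a Bohr set $B$ with $\Lambda_B\subseteq\Gamma$. Hence $S$ is diffuse. ∎

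Density close to $\frac12$ also rules out short additive relations of odd length.

**Corollary 3.5.** *Let $S$ be as in Theorem 1.1 or Theorem 1.4, and let $g\in\mathbb N$. Then $S$ contains a set $R$ with $\chi(R)=\infty$ that has no relation $\pm s_1\pm\dots\pm s_\ell=0$ with $s_i\in R$ and $\ell\le g$ odd.*

*Proof.* Such a relation gives a closed walk of length $\ell$ in $G_R$. An independent set occupies at most $(\ell-1)/2$ of its $\ell$ positions. Taking expectations gives $\rho(R)\le\frac12-\frac1{2\ell}$. It therefore suffices to take $\varepsilon<1/(2g)$. ∎

**Remark 3.6.** The same argument shows that $\rho(R)<\frac12$ whenever $\chi(R)>2$. Thus $\varepsilon$ cannot be replaced by $0$ in our theorems.

## 4 Conclusions and open problems

- We have solved Griesmer's problem, with the stronger conclusion of topological recurrence, for all diffuse sets and for all sets satisfying the hypothesis of Theorem 1.4. The general case remains open. By Proposition 2.3, it would suffice to prove that every set of measurable recurrence is rich.

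- The two proofs use different properties of the character $\alpha$. In Section 3.1 it is independent of a countable spectrum, and in Section 3.2 its values on the vertices can be prescribed separately. A natural test case between the two is an arbitrary set of measurable recurrence whose elements are signed sums of four powers of $10$.

- Steiner [16] proved that every graph of infinite chromatic number has a subgraph of infinite chromatic number and arbitrarily large odd girth. Corollary 3.5 gives a translation-invariant subgraph of this kind for the sets considered here. It would be interesting to know whether every set of topological recurrence admits one. For girth in place of odd girth, the corresponding statement fails already for graphs (see [13]).

- Our proof of Theorem 1.1 gives no rate. How large can $\chi(R)$ be for a set $R$ of squares up to $N$ with $\rho(R)\ge\frac13$?
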